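\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{rw}{Related works}
\newtheorem*{fq}{Further questions}
\newtheorem*{plan}{Plan}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\rH}{\mathrm H}
\newcommand{\Db}{\mathrm D^{\mathrm b}}
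\newcommand{\Ku}{\mathsf{Ku}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\ch}{ch}

\title{Lines on Fano threefolds of index two and stability,\\ without wall-crossing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a new proof of the theorem of Pertusi and Yang which describes the Hilbert
scheme of lines on a Fano threefold of Picard rank one and index two by stable objects
in the Kuznetsov component. One argument covers all degrees $d\geq 2$. It computes no
walls and uses no inequality for the third Chern character. In degree one, we also
extend the embedding in the moduli space over the limits of lines.
\end{abstract}

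\section{Introduction}

Stability conditions in the sense of \cite{Bri} attach moduli spaces to a triangulated
category. Bayer, Lahoz, Macr\`i and Stellari constructed them in \cite{BLMS} on the
Kuznetsov components of Fano threefolds, by restricting weak stability conditions from
the derived category. The resulting stable objects are not easy to list, because an
object which is stable in the component may be destabilized by an object outside it.

Let $X$ be a smooth complex Fano threefold with $\mathrm{Pic}(X)=\mathbb ZH$ and
$K_X=-2H$. Its degree $d:=H^3$ satisfies $1\le d\le5$. Its Kuznetsov component is
\[
\Ku(X):=\{E\in\Db(X):\rH^*(E)=\rH^*(E(-1))=0\},
\]
where $\rH^*$ denotes hypercohomology. As in \cite[Section 3.3]{PY}, fix any
$0<\alpha_0<\frac12$ and let $\cK$ be the $\widetilde{\mathrm{GL}}{}^+_2(\R)$-orbit of
the stability condition $\sigma(\alpha_0,-\frac12)$ of \cite{BLMS}, which we recall in
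Section \ref{sec:induced}.

A \emph{line} is a smooth rational curve $\ell\subset X$ with $H\cdot\ell=1$. Lines
form an open subscheme $\Sigma^\circ$ of the Hilbert scheme $\Hilb^{k+1}(X)$ of
subschemes with Hilbert polynomial $k+1$. The Hilbert scheme of lines $\Sigma(X)$ is
its schematic closure. For $d\ge2$ these three schemes coincide (Remark \ref{rmk:lines}).
Our purpose is to give a simpler proof of the following result.

\begin{thm}[{\cite[Theorem 1.1]{PY}}]\label{thm:main}
Let $\sigma\in\cK$, and let $M:=M_\sigma(\Ku(X),[\cI_\ell])$ be the moduli space of
$\sigma$-stable objects whose numerical class is that of the ideal sheaf of a line.
\begin{enumerate}
\item[\rm(i)] If $d\geq2$, then $\ell\mapsto\cI_\ell$ is an isomorphism
$\Sigma(X)\cong M$.
\item[\rm(ii)] If $d=1$, then $\ell\mapsto\cI_\ell$ extends to a closed immersion
$\Sigma(X)\hookrightarrow M$, which identifies every irreducible component of
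$\Sigma(X)$ with an irreducible component of $M$.
\end{enumerate}
\end{thm}

For $d=1$, Pertusi and Yang quote the irreducibility of $\Sigma(X)$ from
\cite[Theorem 4]{Tik}. With the same quotation, (ii) gives their statement that
$\Sigma(X)$ is an irreducible component of $M$. We do not reprove irreducibility. We
keep it apart because \cite{Tik} makes a generality assumption on $X$ (see
\cite[Section 3.1]{PR}), whereas (ii) holds for every $X$.

The idea is to work at $\alpha=\frac12$, just outside the range in which the
construction of \cite{BLMS} applies. There the imaginary part of the central charge is
\[
f(E)=\chi(E)-\chi(E(-1))-\mathrm{rk}(E).
\]
It is an integer on all of $\Db(X)$, and it takes the least positive value $1$ on
$\cI_\ell[1]$. Two long exact sequences show that a $\sigma$-stable object of this
class can only be destabilized in $\Db(X)$ by $m$ copies of $\cO_X(-1)[2]$ and $n$
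copies of $\cO_X$. A comparison of slopes with two line bundles then gives
\[
m>0\ \Rightarrow\ dm\le1,\qquad\qquad n>0\ \Rightarrow\ d(n+1)\le1.
\]
So $m=n=0$ for $d\ge2$, and it follows that the object is a shifted ideal sheaf.

\begin{rw}
For cubic threefolds and another construction of stability conditions, the result goes
back to \cite{BMMS}. The proof in \cite{PY} moves to a point where $\cI_\ell[1]$ has
phase one. It treats $d\ge3$ and $d=2$ separately, examines the walls meeting two
vertical lines, and crosses a possible wall given by $\cO_X(-1)[2]$. It also relies on
the inequality for $\ch_3$ conjectured in \cite{BMT,BMS} and proved in \cite{Li}. We
need none of these steps, and we use no result proved in \cite{PY}. Cubic threefolds
are revisited in \cite{FP}. For general $X$ of degree one, the whole of $M$ is
described in \cite{PR}, building on \cite{APR}; the use of stable pairs in this
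problem comes from \cite{PR}.

Several of our tools adapt known ideas. Objects with minimal imaginary part appear in
\cite[Section 7.2]{BMT}. Lemma \ref{lem:beta} is a version for hearts of the fact that
semistability is constant along a numerical wall (see \cite{BMS,LZ}). Vanishing
theorems are obtained from slopes of line bundles in \cite{AB,Li}, and stability before
and after the second tilt is compared in \cite[Proposition 4.1]{FP}. In degree one we
use Fitting ideals, as \cite{FT,HSS} do for twisted cubics.
\end{rw}

\begin{fq}
Minimal instanton bundles have class $2[\cI_\ell]$, so their shifts have $f=2$. It
would be interesting to know whether the same heart also shortens the description of
their moduli space.
\end{fq}

\begin{plan}
Section \ref{sec:prelim} collects the results that we quote. Section \ref{sec:heart}
studies the heart at $\alpha=\frac12$. We prove part (i) of Theorem \ref{thm:main} in
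Section \ref{sec:lines} and part (ii) in Section \ref{sec:one}.
\end{plan}

\section{Tilt stability and the Kuznetsov component}\label{sec:prelim}

This section fixes the notation and states the facts on stability conditions and moduli
spaces which we take from the literature. We write $\cO$ for $\cO_X$.

\subsection{Numerical invariants}

For $E\in\Db(X)$, let $r(E)$ be the rank and write $\ch_1(E)=c(E)H$. Set
$c_\beta:=c-\beta r$ and
\[
f(E):=H\ch_2(E)+\tfrac d2\,c(E)=\chi(E)-\chi(E(-1))-r(E),
\]
where the second equality is Riemann--Roch. Thus $f$ is integer valued, and $f=-r$ on
$\Ku(X)$. We have $f(\cO(k))=\frac d2k(k+1)$, and on one-dimensional sheaves $f$ is the
degree.

For a slope semistable torsion-free sheaf of slope $\mu=c/r$, the Bogomolov inequality
reads $f\le\frac d2r\mu(\mu+1)$. Hence, for a nonzero torsion-free sheaf $E$,
\begin{equation}\label{eq:bog}
f(E)<0\quad\text{if all Harder--Narasimhan slopes of $E$ lie in $(-1,0)$.}
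\end{equation}

\subsection{Tilting}

Let $\Coh^\beta(X)$ be the heart of two-term complexes $E$ such that the
Harder--Narasimhan slopes of $\cH^{-1}(E)$ are $\le\beta$ and those of $\cH^0(E)$ are
$>\beta$. Torsion sheaves have slope $+\infty$. For $\alpha>0$ put
\[
t:=-\tfrac d2(\alpha^2+\beta^2+\beta),\qquad
\nu_{\alpha,\beta}:=\frac{f+tr}{c_\beta},
\]
with $\nu_{\alpha,\beta}=+\infty$ if $c_\beta=0$. In terms of the usual tilt slope
$\mu_{\alpha,\beta}$ we have $\nu_{\alpha,\beta}=d(\mu_{\alpha,\beta}+\beta+\frac12)$,
so the two slopes define the same stability. We use the following basic facts
\cite[Section 3.2 and Proposition 7.4.1]{BMT}, \cite[Corollary 3.11 and Appendix B]{BMS}.
\begin{enumerate}
\item[(T1)] On $\Coh^\beta(X)$ we have $c_\beta\ge0$. If $c_\beta(E)=0$, then
$(f+tr)(E)\ge0$, with equality only for sheaves of finite length. Harder--Narasimhan
filtrations for $\nu_{\alpha,\beta}$ exist.
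\item[(T2)] The objects $\cO(k)$ for $k>\beta$ and $\cO(k)[1]$ for $k<\beta$ are
$\nu_{\alpha,\beta}$-stable.
\end{enumerate}

Let $\cT_{\alpha,\beta}\subset\Coh^\beta(X)$ consist of the objects whose nonzero
quotients all have $\nu_{\alpha,\beta}>0$, and $\cF_{\alpha,\beta}$ of those whose
nonzero subobjects all have $\nu_{\alpha,\beta}\le0$. This is a torsion pair. Its tilt
is the heart
\[
\cC_{\alpha,\beta}:=\langle\cF_{\alpha,\beta}[1],\cT_{\alpha,\beta}\rangle .
\]
By (T1),
\begin{equation}\label{eq:signs}
\begin{aligned}
E\in\cT_{\alpha,\beta}\ &\Rightarrow\ (f+tr)(E)\ge0,
 \text{ with equality only if $E$ has finite length};\\
0\ne E\in\cF_{\alpha,\beta}\ &\Rightarrow\ (f+tr)(E)\le0\text{ and }c_\beta(E)>0.
\end{aligned}
\end{equation}
Here and below, ``finite length'' always refers to a sheaf with finite support.

\subsection{Induced stability conditions and moduli spaces}\label{sec:induced}

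For $\beta=-\frac12$, the heart $\cC_{\alpha,\beta}$ is the one denoted by
$\Coh^0_{\alpha,\beta}(X)$ in \cite{BLMS,PY}. The construction of
\cite[Sections 2, 5 and 6]{BLMS} gives the following.
\begin{enumerate}
\item[(T3)] For every $\alpha>0$, the heart $\cC_{\alpha,-1/2}$ with central charge
$d\,c_{-1/2}+i(f+tr)$ is a weak stability condition on $\Db(X)$. For
$0<\alpha<\frac12$ it restricts to a stability condition $\sigma(\alpha,-\frac12)$ on
$\Ku(X)$, with heart $\cA_\alpha:=\cC_{\alpha,-1/2}\cap\Ku(X)$.
\end{enumerate}
For $\beta=-\frac12$ and $0<\alpha\le\frac12$ we have $0\le t<\frac d8<1$. Therefore
\begin{equation}\label{eq:ku}
f+tr=(1-t)f\quad\text{is a positive multiple of $f$ on $\Ku(X)$.}
\end{equation}

The action of $\widetilde{\mathrm{GL}}{}^+_2(\R)$ does not change the stable objects,
so from now on $\sigma=\sigma(\alpha_0,-\frac12)$. After a shift, $M$ parametrizes the
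$\sigma$-stable objects of $\cA_{\alpha_0}$ of class $-[\cI_\ell]$. They have
$(r,c,f)=(-1,0,1)$. The space $M$ is a separated algebraic space of finite type
\cite[Theorem 21.24 and Section 26]{BLM}; we need this only for $d=1$.

A \emph{stable pair} $(F,s)$ consists of a pure one-dimensional sheaf $F$ and a section
$s\colon\cO\to F$ whose cokernel has finite length. The pairs with $\chi(F(k))=k+1$
have a fine projective moduli scheme $P$. The open subscheme where $s$ is surjective is
$\Sigma^\circ$, and there $\Cone(s)=\cI_\ell[1]$. We use the following result
\cite[Section 1 and Theorem 2.7]{PT}, which is classical for ideal sheaves.
\begin{enumerate}
\item[(P)] A stable pair is determined by the complex $\Cone(s)$. To all orders, its
deformations are the same as the deformations of this complex with fixed determinant.
\end{enumerate}
The condition on the determinant is automatic here, since $\rH^1(\cO)=0$.

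\section{The heart at $\alpha=\frac12$}\label{sec:heart}

This section is about the abelian category
\[
\cC:=\cC_{1/2,-1/2}.
\]
Since $t=0$, the function $f$ takes nonnegative integer values on $\cC$. So
$\cC_0:=\{N\in\cC:f(N)=0\}$ is closed under subobjects, quotients and extensions. We
call $Q\in\cC$ \emph{pure} if $\Hom(N,Q)=0$ for all $N\in\cC_0$. Every $E\in\cC$ has a
subobject $N\in\cC_0$ with pure quotient, namely the part of infinite slope of its
Harder--Narasimhan filtration for (T3).

\subsection{Comparison of hearts}

We first move along the semicircle $t=0$. For $-1<\beta<0$, write $\nu_\beta$,
$\cT_\beta$, $\cF_\beta$ for the data attached to $(\sqrt{-\beta^2-\beta},\beta)$. Thus
$\nu_\beta=f/c_\beta$.

\begin{lemma}\label{lem:beta}
For every $-1<\beta<0$ we have $\cC=\langle\cF_\beta[1],\cT_\beta\rangle$.
\end{lemma}

\begin{proof}
Let $-1<\beta<\gamma<0$. Let $\cS$ be the category of sheaves with Harder--Narasimhan
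slopes in $(\beta,\gamma]$, and let $\cU:=\Coh^\beta(X)\cap\Coh^\gamma(X)$. Then
$(\cU,\cS)$ is a torsion pair in $\Coh^\beta(X)$, and $(\cS[1],\cU)$ is one in
$\Coh^\gamma(X)$. By \eqref{eq:bog}, $f$ is negative on nonzero objects of $\cS$. Hence
$\cT_\beta\subset\cU$ and $\cS[1]\subset\cT_\gamma$. The latter inclusion gives
$\cF_\gamma\subset\cU$.

For $E\in\cU$, take the sequence $0\to E'\to E\to E''\to0$ in $\Coh^\gamma(X)$ with
$E'\in\cT_\gamma$ and $E''\in\cF_\gamma$. All its terms lie in $\cU$, so it is exact in
$\Coh^\beta(X)$ too. By \eqref{eq:signs} we have
$\cT_\beta\cap\cF_\gamma=\cF_\beta\cap\cT_\gamma=0$. So $E''=0$ if $E\in\cT_\beta$, and
$E'=0$ if $E\in\cF_\beta$. Therefore $\cT_\beta\subset\cT_\gamma$ and
\[
\cF_\beta[1]\subset\langle(\cF_\beta\cap\cU)[1],\cS[1]\rangle
\subset\langle\cF_\gamma[1],\cT_\gamma\rangle .
\]
An inclusion between hearts of bounded t-structures is an equality.
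\end{proof}

Next we move along the line $\beta=-\frac12$.

\begin{lemma}\label{lem:alpha}
The heart $\cA:=\cA_\alpha$ does not depend on $\alpha\in(0,\frac12)$. Moreover:
\begin{enumerate}
\item[\rm(a)] $\cC\cap\Ku(X)\subset\cA$;
\item[\rm(b)] every $G\in\cA$ sits in a triangle $G'\to G\to N'[-1]$ with $G'\in\cC$
and $N'\in\cC_0$;
\item[\rm(c)] an object $G\in\cA$ with $f(G)=1$ is $\sigma$-stable if and only if
$\Hom(N,G)=0$ for all $N\in\cC_0\cap\Ku(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\beta=-\frac12$. Let $0<\alpha<\frac12$, $0<\alpha'\le\frac12$ and
$G\in\cC_{\alpha',\beta}\cap\Ku(X)$. There is a triangle $A[1]\to G\to B$ with
$A\in\cF_{\alpha',\beta}$ and $B\in\cT_{\alpha',\beta}$. With respect to
$\cC_{\alpha,\beta}$, the cohomology of $G$ lies in degrees $-1,0,1$. In degree $-1$ it
is the $\cT_{\alpha,\beta}$-part $A_1$ of $A$. In degree $1$ it is $B_1[1]$, where
$B_1$ is the $\cF_{\alpha,\beta}$-part of $B$. Both lie in $\Ku(X)$, because
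$\cA_\alpha\subset\cC_{\alpha,\beta}$ is the heart of a bounded t-structure on
$\Ku(X)$. Now
\[
A_1\in\cT_{\alpha,\beta}\cap\cF_{\alpha',\beta},\qquad
B_1\in\cT_{\alpha',\beta}\cap\cF_{\alpha,\beta}.
\]
By \eqref{eq:signs} and \eqref{eq:ku}, $f$ vanishes on $A_1$ and $B_1$, and then both
objects are zero. So $G\in\cA_\alpha$. This proves the first assertion and (a).

(b) Let $G\in\cA$, with $A$ and $B$ as above. We now know that
$A\in\cF_{\alpha,\beta}$ and $B\in\cT_{\alpha,\beta}$ for all $\alpha<\frac12$. Letting
$t\to0$, we find that $A\in\cF_{1/2,\beta}$ and that every quotient of $B$ has
$f\ge0$. So the $\cF_{1/2,\beta}$-part $B'$ of $B$ has $f(B')=0$. Take $N':=B'[1]$, and
let $G'$ be the fibre of $G\to B'$.

(c) By \eqref{eq:ku}, the central charge of $G$ has the least positive imaginary part
on $\cA$. Hence $G$ is stable if and only if $\Hom(N,G)=0$ for all $N\in\cA$ with
$f(N)=0$. For such an $N$, the term $B$ has finite length by \eqref{eq:signs}. So
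$B'=0$ in the proof of (b), and $N\in\cC_0$. Conversely,
$\cC_0\cap\Ku(X)\subset\cA$ by (a).
\end{proof}

\subsection{Cohomology of objects in $\cC$}

For $-1<\beta<0$ we have
\[
\nu_\beta(\cO(1))=\frac d{1-\beta},\qquad
\nu_\beta(\cO)=\nu_\beta(\cO(-1)[1])=0,\qquad
\nu_\beta(\cO(-2)[1])=-\frac d{2+\beta}.
\]
By (T2), $\cC$ contains $\cO(1)$, $\cO[1]$, $\cO(-1)[2]$ and $\cO(-2)[2]$. Objects of a
heart have no negative Ext groups. So Serre duality gives, for $E\in\cC$,
\begin{equation}\label{eq:range}
\rH^i(E)=0\ \text{ for }i\ne-1,0,1,\qquad\quad \rH^i(E(-1))=0\ \text{ for }i\ne0,1.
\end{equation}
The groups in the extreme degrees are
\[
\begin{aligned}
\rH^{-1}(E)&=\Hom(\cO[1],E),&\qquad \rH^1(E)&=\Hom(E,\cO(-2)[2])^*,\\
\rH^0(E(-1))&=\Hom(\cO(1),E),&\qquad \rH^1(E(-1))&=\Hom(E,\cO(-1)[2])^*.
\end{aligned}
\]
We also note that $\Hom(B,\cO(k)[i])=\Hom(\cO(k)[i],B)=0$ if $B$ has finite length and
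$i=1,2$.

By Lemma \ref{lem:beta}, for each $-1<\beta<0$ an object $E\in\cC$ has an exact
sequence
\begin{equation}\label{eq:AB}
0\to A[1]\to E\to B\to0,\qquad A\in\cF_\beta,\quad B\in\cT_\beta .
\end{equation}
If $E\in\cC_0$, then $f(A)=0$ and $B$ has finite length, by \eqref{eq:signs}.

\begin{lemma}\label{lem:null}
The objects $\cO[1]$ and $\cO(-1)[2]$ are simple in $\cC$, and $\rH^1(N)=0$ for all
$N\in\cC_0$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:AB} to $N\in\cC_0$, with $\beta=-\frac12$. The integer
$(2c+r)(N)=-2c_\beta(A)$ is negative unless $N$ has finite length. It equals $-1$ on
$\cO[1]$ and on $\cO(-1)[2]$. So in a short exact sequence with one of these as middle
term, one of the outer terms has finite length, and is therefore zero.

Since $A\in\cF_\beta$ and $f(A)=0$, every quotient of $A$ in $\Coh^\beta(X)$ has
$f\ge0$. By (T2), every nonzero subobject of $\cO(-2)[1]$ has $f<0$. Hence
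$\Hom(A,\cO(-2)[1])=0$, and so $\Hom(N,\cO(-2)[2])=0$.
\end{proof}

The hypothesis $d\ge2$ will enter only through the next lemma.

\begin{lemma}\label{lem:van}
Let $Q\in\cC$ be pure with $f(Q)=1$.
\begin{enumerate}
\item[\rm(a)] In the sequence \eqref{eq:AB} for $Q$, we have $A=0$ if $c_\beta(Q)\ge0$,
and $B$ has finite length if $c_\beta(Q)<0$.
\item[\rm(b)] If $d\,c(Q)>1$, then $\rH^0(Q(-1))=0$.
\item[\rm(c)] If $d\,(c+r)(Q)<-1$, then $\rH^1(Q)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $A=0$, then $c_\beta(Q)\ge0$. If $A\ne0$, purity gives $f(A[1])=1$ and $f(B)=0$.
Then $B$ has finite length and $c_\beta(Q)=-c_\beta(A)<0$.

(b) Choose $\beta$ so close to $0$ that $d\,c_\beta(Q)>1-\beta$. Then $Q\in\cT_\beta$
by (a). Let $I$ be the image in $\Coh^\beta(X)$ of a nonzero map $\cO(1)\to Q$. Both
$I$ and $Q/I$ lie in $\cT_\beta$, so $I$ is a subobject of $Q$ in $\cC$. Purity gives
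$f(I)=1$, so $Q/I$ has finite length. Thus
\[
\nu_\beta(I)=\frac1{c_\beta(Q)}<\frac d{1-\beta}=\nu_\beta(\cO(1)),
\]
which contradicts (T2).

(c) Choose $\beta$ so close to $-1$ that $-d\,c_\beta(Q)>2+\beta$. By (a), $B$ has
finite length and $f(A)=-1$. A nonzero map $Q\to\cO(-2)[2]$ therefore gives a nonzero
map $A\to\cO(-2)[1]$ in $\Coh^\beta(X)$. Its kernel $K$ and its image lie in
$\cF_\beta$, and the image has $f\le-1$ by (T2). So $f(K)=0$, and $K[1]$ is a subobject
of $Q$ lying in $\cC_0$. Hence $K=0$, and $A$ is a subobject of $\cO(-2)[1]$ with
\[
\nu_\beta(A)=\frac1{c_\beta(Q)}>-\frac d{2+\beta}=\nu_\beta(\cO(-2)[1]).
\]
This again contradicts (T2).
\end{proof}

\section{Lines as stable objects}\label{sec:lines}

Here we show that ideal sheaves of lines are stable, and that for $d\ge2$ their class
contains no other stable object.

\subsection{Stability}

With a view to the case $d=1$, we treat stable pairs together with lines.

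\begin{prop}\label{prop:stable}
Let $(F,s)$ be a stable pair with $F$ of degree one. Then $G:=\Cone(s)$ is a pure
object of $\cC$ with $f(G)=1$. If moreover $\chi(F)=1$ and $\rH^0(F(-1))=0$, then $G$
is a $\sigma$-stable object of $\cA$ of class $-[\cI_\ell]$. In particular, the ideal
sheaf of every line is $\sigma$-stable.
\end{prop}

\begin{proof}
The sheaf $F$ lies in $\cT_\beta$, since $c_\beta(F)=0$. It has no nonzero subsheaf of
finite length, so it is pure in $\cC$ by \eqref{eq:AB}. We have a nonsplit sequence
\[
0\to F\to G\to\cO[1]\to0
\]
in $\cC$. A nonzero subobject of $G$ in $\cC_0$ would meet $F$ trivially. It would then
map isomorphically to the simple object $\cO[1]$ and split the sequence. So $G$ is pure.

Under the further assumptions, $\rH^*(F(-1))=0$. The base locus of $|H|$ is finite
\cite{IP}, so there is an injection $F(-1)\to F$ with cokernel of finite length. Hence
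$\rH^1(F)=0$ and $\rH^0(F)=\C s$. Thus $G\in\Ku(X)$, and Lemma \ref{lem:alpha}(a),(c)
apply. The class of $G$ is determined by $\chi(F(k))=k+1$.
\end{proof}

Let $P^\circ\subset P$ be the open subscheme where $\rH^0(F(-1))=0$. Proposition
\ref{prop:stable} gives a morphism $P^\circ\to M$. It is \'etale and injective by (P).
So for every $d$ we have open immersions
\begin{equation}\label{eq:open}
\Sigma^\circ\subset P^\circ\subset M.
\end{equation}

\begin{rmk}\label{rmk:lines}
We recover the known fact that for $d\ge2$ every $Z\in\Hilb^{k+1}(X)$ is a line.
Indeed, $Z$ contains an integral curve $C$ of degree one. Proposition \ref{prop:stable}
and Lemma \ref{lem:van}(c) give $\rH^1(\cO_C)=\rH^1(\cI_C[1])=0$. So $C\cong\PP^1$ and
$Z=C$.
\end{rmk}

\subsection{Proof of Theorem \ref{thm:main}(i)}

\begin{prop}\label{prop:class}
Assume $d\ge2$. If $G\in\cA$ is $\sigma$-stable of class $-[\cI_\ell]$, then
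$G\cong\cI_{\ell'}[1]$ for some line $\ell'$.
\end{prop}

\begin{proof}
Take the triangle $G'\to G\to N'[-1]$ of Lemma \ref{lem:alpha}(b), and a sequence
\begin{equation}\label{eq:NQ}
0\to N\to G'\to Q\to0
\end{equation}
in $\cC$ with $N\in\cC_0$ and $Q$ pure. Then $f(Q)=1$.

\smallskip
\emph{Step 1: $N'\cong\cO[1]^{\oplus n}$.} Since $G\in\Ku(X)$, we have
$\rH^i(N'(-k))\cong\rH^{i+2}(G'(-k))$ for $k=0,1$ and all $i$. By \eqref{eq:range}, all
these groups vanish except possibly
\[
\rH^{-1}(N')\cong\rH^1(G')\cong\C^n.
\]
As $\cO[1]$ is simple, the evaluation map $\cO[1]^{\oplus n}\to N'$ is injective in
$\cC$. It induces isomorphisms on $\rH^*(-)$ and on $\rH^*(-\otimes\cO(-1))$. So its
cokernel $N_1$ lies in $\cC\cap\Ku(X)\subset\cA$, and $\Hom(G,N_1[-1])=0$. The map
$N'[-1]\to N_1[-1]$ therefore factors through $G'[1]$. It is then zero, because $G'$
and $N_1$ lie in $\cC$. Hence $N_1=0$.

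\smallskip
\emph{Step 2: $N\cong\cO(-1)[2]^{\oplus m}$.} We have $\rH^{-1}(Q)=0$ by purity and
$\rH^1(N)=0$ by Lemma \ref{lem:null}. The cohomology of $G'$ and $G'(-1)$ was found in
Step 1. So the long exact sequences of \eqref{eq:NQ} give
\[
\rH^*(N)=0,\qquad \rH^1(Q)\cong\C^n,\qquad
\rH^*(N(-1))=\rH^1(N(-1))\cong\rH^0(Q(-1))\cong\C^m
\]
for some $m\ge0$. As $\cO(-1)[2]$ is simple, the coevaluation map
$N\to\cO(-1)[2]^{\oplus m}$ is surjective in $\cC$. It induces isomorphisms on
$\rH^*(-)$ and on $\rH^*(-\otimes\cO(-1))$, so its kernel $N_2$ lies in
$\cC_0\cap\Ku(X)$. Since $G$ is stable, $\Hom(N_2,G)=0$ by Lemma \ref{lem:alpha}(c).
Also $\Hom(N_2,N'[-2])=0$. Hence $\Hom(N_2,G')=0$, and $N_2=0$.

\smallskip
\emph{Step 3: $m=n=0$.} By the first two steps, the class of $Q$ is
$-[\cI_\ell]-n[\cO]-m[\cO(-1)]$. Thus
\[
c(Q)=m=\dim\rH^0(Q(-1)),\qquad (c+r)(Q)=-1-n,\qquad n=\dim\rH^1(Q).
\]
Since $d\ge2$, Lemma \ref{lem:van}(b) excludes $m>0$ and Lemma \ref{lem:van}(c)
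excludes $n>0$. So $G=Q$ is a pure object of $\cC$.

\smallskip
\emph{Step 4: $G[-1]$ is an ideal sheaf.} For every $-1<\beta<0$ we have
$c_\beta(G)=\beta<0$. By Lemma \ref{lem:van}(a), there is a sequence
$0\to A[1]\to G\to B\to0$ with $A\in\cF_\beta$ and $B$ of finite length. Here $A[1]$ is
the standard truncation $\tau_{\le-1}G$, so it does not depend on $\beta$. Varying
$\beta$, we see that the slopes of $\cH^0(A)$ are $\ge0$ and those of $\cH^{-1}(A)$ are
$\le-1$.

Since $c(A)=0$, it follows that $\cH^{-1}(A)=0$ and that the torsion subsheaf of $A$
has $c=0$. This subsheaf lies in $\cF_\beta$, so it is zero by \eqref{eq:signs}. Thus
$A$ is a torsion-free sheaf of rank one with $c_1=0$, that is, $A=\cI_Z$ for a
subscheme $Z$.

Finally, $A[1]$ is pure with $f=1$ and $c+r=-1$. As $\rH^*(G)=0$, Lemma
\ref{lem:van}(c) gives $\rH^0(B)\cong\rH^1(A[1])=0$. Hence $B=0$ and $G=\cI_Z[1]$. The
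Hilbert polynomial of $Z$ is then $k+1$, so $Z$ is a line by Remark \ref{rmk:lines}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
We have $\Sigma(X)=\Sigma^\circ$ by Remark \ref{rmk:lines}. The open immersion
$\Sigma^\circ\subset M$ of \eqref{eq:open} is surjective by Proposition
\ref{prop:class}, so it is an isomorphism.
\end{proof}

\section{Threefolds of degree one}\label{sec:one}

Let $d=1$. By \eqref{eq:open}, the closure of $\Sigma^\circ$ in $M$ is already known to
be a union of irreducible components. It remains to identify it with the closure
$\Sigma(X)$ taken in the Hilbert scheme. This point is not discussed in \cite{PY}. It
needs an argument: a subscheme $Z\in\Sigma(X)\setminus\Sigma^\circ$ contains a curve of
genus one, so $\rH^2(\cI_Z)\ne0$ and $\cI_Z\notin\Ku(X)$.

We first recall the integral curves $C\subset X$ of degree one (compare
\cite[Section 3]{PR}). The threefold $X$ is a sextic in $\PP(1,1,1,2,3)$, and $|H|$ is
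a net with a single reduced base point $x$ \cite{IP}. If $x\notin C$, then $|H|$ maps
$C$ isomorphically onto a line of $\PP^2$. If $x\in C$, then every member of $|H|$
through a second point of $C$ contains $C$. So $C$ is the complete intersection of two
members, and is a sextic of arithmetic genus one in $\PP(1,2,3)$. It is smooth at $x$
and is an affine plane curve away from $x$. In particular its singularities are planar.

Consequently, a pair in $P\setminus\Sigma^\circ$ is a nonsplit extension
\begin{equation}\label{eq:pair}
0\to\cO_C\to F\to\cO_p\to0,
\end{equation}
where $C$ is such a complete intersection and $p\in C$. It is determined by $(C,p)$,
because the Koszul resolution gives
$\Ext^1(\cO_p,\cO_C)\cong\Ext^2(\cO_C,\cO_p)^*\cong\C$.

\begin{lemma}\label{lem:fitting}
There is a closed subscheme $P'\subset P$ with $\Sigma^\circ\subset P'\subset P^\circ$,
and a closed immersion $P'\to\Hilb^{k+1}(X)$ which is the identity on $\Sigma^\circ$.
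\end{lemma}

\begin{proof}
To a pair we attach the subscheme $Z$ defined by the Fitting ideal $\cJ:=\Fitt_0(F)$.
This construction commutes with base change, and over $\Sigma^\circ$ it gives the
universal line.

Consider a pair \eqref{eq:pair}. By purity $F$ is an $\cO_C$-module. The Fitting ideal
of an extension contains the product of the Fitting ideals of its two terms, and lies
in the annihilator. So $\cI_C\cI_p\subset\cJ\subset\cI_C$, where $\cI_C/\cI_C\cI_p$ has
length two. Near $p$, the curve $C$ lies on a smooth surface $S$. Over $\cO_{S,p}$ the
module $F_p$ has depth one, so it has a square presentation matrix, whose determinant
is an equation of $C$. Thus $\cJ\cO_{S,p}=\cI_C\cO_{S,p}$, and $\cJ\ne\cI_C\cI_p$ by
Nakayama's lemma. There are therefore two cases:
\begin{itemize}
\item $\cJ=\cI_C$, and $Z$ has Hilbert polynomial $k$;
\item $\cI_C/\cJ\cong\cO_p$, and $Z$ has Hilbert polynomial $k+1$.
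\end{itemize}

Take the flattening stratification of $P$ for the family of the subschemes $Z$, and let
$P'$ be the stratum with polynomial $k+1$. It is closed by semicontinuity, and it
contains the open subscheme $\Sigma^\circ$. It comes with a proper morphism
$\varphi\colon P'\to\Hilb^{k+1}(X)$. If $F(-1)$ has a nonzero section in
\eqref{eq:pair}, then $F\cong\cO_C(1)$ by comparing Euler characteristics, and so
$\cJ=\cI_C$. Hence $P'\subset P^\circ$.

In the second case above, $Z$ determines $C$ and $p$. So $\varphi$ is injective on
closed points. It remains to show that its differential is injective at a pair
\eqref{eq:pair} of $P'$. Let $(F_\eps,s_\eps)$ be a deformation over $\C[\eps]$,
$\eps^2=0$, whose Fitting ideal is the constant ideal
$\cJ[\eps]:=\cJ\otimes\C[\eps]$.

Away from $p$, the map $s_\eps$ is surjective with kernel $\cI_C[\eps]$. Since $F_\eps$
has no nonzero subsheaf of finite length, $s_\eps$ induces a map
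$\cO_C[\eps]\to F_\eps$ on all of $X$. This map is injective modulo $\eps$, so it is
injective with flat cokernel. The cokernel is $\cO_{p_\eps}$ for a $\C[\eps]$-point
$p_\eps$ of $X$. As before, $\cI_C[\eps]\cdot\cI_{p_\eps}\subset\cJ[\eps]$. So
$\cI_{p_\eps}$ annihilates $(\cI_C/\cJ)[\eps]=\cO_p[\eps]$, which means that $p_\eps$
is constant.

Thus $F_\eps$ is an extension of $\cO_p[\eps]$ by $\cO_C[\eps]$. Its class in
$\Ext^1(\cO_p,\cO_C)\otimes\C[\eps]\cong\C[\eps]$ is a unit, because \eqref{eq:pair}
does not split. So the deformation is trivial, and $\varphi$ is a closed immersion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
By Lemma \ref{lem:fitting}, $\Sigma(X)$ is isomorphic to the schematic closure of
$\Sigma^\circ$ in $P'\subset P^\circ$. So \eqref{eq:open} gives an immersion
$\Sigma(X)\to M$. It is closed, since $\Sigma(X)$ is projective and $M$ is separated.
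Its image is the closure of the open subspace $\Sigma^\circ\subset M$. Hence every
irreducible component of $\Sigma(X)$ is an irreducible component of $M$.
\end{proof}

\begin{thebibliography}{BMMS}

\bibitem[APR]{APR} M.~Altavilla, M.~Petkovi\'c, F.~Rota,
\emph{Moduli spaces on the Kuznetsov component of Fano threefolds of index 2},
\'Epijournal G\'eom. Alg\'ebrique 6 (2022), Art.~13.

\bibitem[AB]{AB} D.~Arcara, A.~Bertram,
\emph{Reider's theorem and Thaddeus pairs revisited},
in Grassmannians, moduli spaces and vector bundles, Clay Math. Proc. 14 (2011).

\bibitem[BLM+]{BLM} A.~Bayer, M.~Lahoz, E.~Macr\`i, H.~Nuer, A.~Perry, P.~Stellari,
\emph{Stability conditions in families}, Publ. Math. IH\'ES 133 (2021).

\bibitem[BLMS]{BLMS} A.~Bayer, M.~Lahoz, E.~Macr\`i, P.~Stellari,
\emph{Stability conditions on Kuznetsov components},
Ann. Sci. \'Ec. Norm. Sup\'er. 56 (2023).

\bibitem[BMS]{BMS} A.~Bayer, E.~Macr\`i, P.~Stellari,
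\emph{The space of stability conditions on abelian threefolds, and on some Calabi--Yau
threefolds}, Invent. Math. 206 (2016).

\bibitem[BMT]{BMT} A.~Bayer, E.~Macr\`i, Y.~Toda,
\emph{Bridgeland stability conditions on threefolds I: Bogomolov--Gieseker type
inequalities}, J. Algebraic Geom. 23 (2014).

\bibitem[BMMS]{BMMS} M.~Bernardara, E.~Macr\`i, S.~Mehrotra, P.~Stellari,
\emph{A categorical invariant for cubic threefolds}, Adv. Math. 229 (2012).

\bibitem[Bri]{Bri} T.~Bridgeland,
\emph{Stability conditions on triangulated categories}, Ann. of Math. 166 (2007).

\bibitem[FP]{FP} S.~Feyzbakhsh, L.~Pertusi,
\emph{Serre-invariant stability conditions and Ulrich bundles on cubic threefolds},
\'Epijournal G\'eom. Alg\'ebrique 7 (2023), Art.~1.

\bibitem[FT]{FT} H.-G.~Freiermuth, G.~Trautmann,
\emph{On the moduli scheme of stable sheaves supported on cubic space curves},
Amer. J. Math. 126 (2004).

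\bibitem[HSS]{HSS} K.~Heinrich, R.~Skjelnes, J.~Stevens,
\emph{The space of twisted cubics}, arXiv:1904.01102.

\bibitem[IP]{IP} V.~A.~Iskovskikh, Yu.~G.~Prokhorov,
\emph{Fano varieties}, Encyclopaedia Math. Sci. 47, Springer, 1999.

\bibitem[Li]{Li} C.~Li,
\emph{Stability conditions on Fano threefolds of Picard number 1},
J. Eur. Math. Soc. 21 (2019).

\bibitem[LZ]{LZ} C.~Li, X.~Zhao,
\emph{Smoothness and Poisson structures of Bridgeland moduli spaces on Poisson
surfaces}, Math. Z. 291 (2019).

\bibitem[PT]{PT} R.~Pandharipande, R.~P.~Thomas,
\emph{Curve counting via stable pairs in the derived category},
Invent. Math. 178 (2009).

\bibitem[PY]{PY} L.~Pertusi, S.~Yang,
\emph{Some remarks on Fano threefolds of index two and stability conditions},
arXiv:2004.02798.

\bibitem[PR]{PR} M.~Petkovi\'c, F.~Rota,
\emph{A note on the Kuznetsov component of the Veronese double cone},
J. Pure Appl. Algebra 227 (2023), 107214.

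\bibitem[Tik]{Tik} A.~S.~Tikhomirov,
\emph{The Fano surface of the Veronese double cone}, Math. USSR-Izv. 19 (1982).

\end{thebibliography}
\end{document}
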